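\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pri}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\uhp}{\mathcal{H}_{\mathfrak{p}}^{\mathrm{ur}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

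\begin{document}

\title[Abel--Jacobi images of Bianchi Stark--Heegner cycles]{Abel--Jacobi images of Bianchi Stark--Heegner cycles: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Bianchi eigenform of weight $(k,k)$, new at a prime $\pri$. Venkat and Williams attach local cohomology classes to $f$ by evaluating a $\pri$-adic Abel--Jacobi map on Stark--Heegner cycles, and prove that these classes do not depend on the choice of map. We give a short, self-contained proof of their theorem which uses neither automorphic forms nor the congruence subgroup property. For $k>0$, a $p$-adic boundedness argument shows that there is only one Abel--Jacobi map. For $k=0$, we use Dirichlet's principle, and determine the ambiguity in the map exactly.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

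When the $L$-function of a modular form vanishes at its centre, the Bloch--Kato conjecture calls for a non-zero Selmer class. In settings where Heegner points are unavailable, candidates for such classes come from the $p$-adic method of Darmon \cite{Dar01}. This was carried over to imaginary quadratic base fields by Trifkovi\'c \cite{Tri06}, to higher weight by Rotger and Seveso \cite{RS12}, and to Bianchi forms of higher weight by Venkat and Williams \cite{VW}. The integration theory of \cite{VW} applies only to divisors of degree zero, whereas a Stark--Heegner cycle involves a divisor of degree one. The integral must therefore be extended, and the construction rests on a theorem saying that the choice of extension is immaterial. In this note we give an elementary proof of that theorem.

\subsection{Set-up}
We keep the hypotheses of \cite{VW}. Thus $F\subset\CC$ is an imaginary quadratic field of class number one, $\pri=(\pi)$ lies above a rational prime $p$ unramified in $F$, and $f$ is a $\pri$-new cuspidal Bianchi eigenform of square-free level $\pri\cM$ and weight $(k,k)$, with $k\ge0$ even. We fix a quadratic extension $K/F$ in which $\pri$ is inert and the primes dividing $\cM$ split, and a sufficiently large finite extension $L/\QQ_p$ containing $K_\pri$. Put\footnote{In \cite[\S3]{VW} the letter $\Gamma$ also denotes a subgroup of $\mathrm{PGL}_2(F)$ containing the image of this one. A class that vanishes in the coinvariants of a group vanishes in those of any larger group, so the proof of Theorem~\ref{thm:main} covers both conventions.}
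\[
\Gamma:=\Big\{\smat abcd\in\SL_2(\cO_F[1/\pi]) : c\in\cM\cO_F[1/\pi]\Big\},
\qquad \Delta_0:=\Div^0(\PP^1(F)).
\]
Let $V_k$ be the $k$-th symmetric power of the standard representation of $\SL_2(L)$. The group $\Gamma$ acts on $V_{k,k}:=V_k\otimes_LV_k$ through the two embeddings $\sigma_1,\sigma_2:F\hookrightarrow L$, one for each factor.

\subsection{Stark--Heegner cycles and $\pri$-adic Abel--Jacobi maps}
Write $\Div(\uhp)$ for the group of divisors on $\uhp=\PP^1(\QQ_p^{\mathrm{ur}})\setminus\PP^1(F_\pri)$ that are rational over $L\cap\QQ_p^{\mathrm{ur}}$, and consider the natural map
\[
\iota:\ \cZ^0:=(\Delta_0\otimes\Div^0(\uhp)\otimes V_{k,k})_\Gamma\longrightarrow
\cZ:=(\Delta_0\otimes\Div(\uhp)\otimes V_{k,k})_\Gamma .
\]
In \cite[\S5]{VW}, double integrals are used to define a map
\[
\Phi_f:\cZ^0\longrightarrow T_f:=\mathbf{D}_{f,L}/\mathrm{Fil}^{\frac{k+2}{2}}(\mathbf{D}_{f,L})
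\]
to the tangent space of a monodromy module attached to $f$. By definition, a \emph{$\pri$-adic Abel--Jacobi map} is any morphism $\Phi^{\AJ}:\cZ\to T_f$ with $\Phi^{\AJ}\circ\iota=\Phi_f$.

An optimal embedding $\Psi:K\hookrightarrow M_2(F)$ determines an element $\gamma_\Psi\in\Gamma$, a point $\tau_\Psi\in\uhp\cap K$ and a polynomial $P_\Psi$; see \cite[\S6.1]{VW}. Its \emph{Stark--Heegner cycle} is
\begin{equation}\label{eq:cycle}
\mathrm{D}_{[\Psi]}:=\big[(\gamma_\Psi x-x)\otimes\tau_\Psi\otimes\delta_K^{-k/2}P_\Psi^{k/2}\big]\in\cZ,
\end{equation}
where $x\in\PP^1(F)$ and $\delta_K^2$ generates the discriminant of $K/F$. We shall need nothing more about these objects.

\begin{theorem}[Venkat--Williams, {\cite[\S6.1]{VW}}]\label{thm:main}
Any two $\pri$-adic Abel--Jacobi maps $\Phi_1^{\AJ},\Phi_2^{\AJ}$ satisfy
\[
\Phi_1^{\AJ}(\mathrm{D}_{[\Psi]})=\Phi_2^{\AJ}(\mathrm{D}_{[\Psi]})
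\]
for every optimal embedding $\Psi$.
\end{theorem}

For $k>0$ we prove the stronger statement that $\Phi_1^{\AJ}=\Phi_2^{\AJ}$.

\subsection{Method}
The cokernel of $\iota$ is $(\Delta_0\otimes V_{k,k})_\Gamma$, whose dual is the space of $\Gamma$-invariant modular symbols. We study such a symbol by comparing $\Gamma$ with its subgroup $\Gamma_0$ of integral matrices.
\begin{itemize}
\item If $k>0$, we use that $\Gamma_0$ is $p$-adically bounded and $\Gamma$ is not. The values of the symbol form a bounded $\Gamma$-stable set, which forces them to be zero (\S\ref{sec:positive}).
\item If $k=0$, we use that $\Gamma_0$ is discrete in $\SL_2(\CC)$ and $\Gamma$ is dense. The symbol gives a homomorphism $\Gamma_0\to\RR$. By means of a function of least energy, this extends to $\SL_2(\CC)$, and so is trivial (\S\ref{sec:zero}).
\end{itemize}
Beyond basic facts on Hilbert and $L^2$ spaces, the only results we quote are Minkowski's convex body theorem, the absolute irreducibility of $V_k$, and the Poincar\'e inequality on a ball.

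\subsection{Comparison to relevant literature}
The formal reduction in \S\ref{sec:proof} is the one made in \cite{VW}. There, the required vanishing is deduced from $\mathrm{H}_1(\Gamma,V_{k,k})=0$. This is proved in \cite[Appendix~A]{VW} (compare Greenberg \cite{Gre09}) from Harder's Eichler--Shimura isomorphism, Eisenstein cohomology, the Jacquet--Shalika bound on Hecke eigenvalues, and the Mayer--Vietoris sequence of the Bruhat--Tits tree. One can also obtain it from Serre's solution of the congruence subgroup problem \cite{Ser70}, or from the rigidity theory of Margulis \cite{Mar91}. We use none of these results, and do not need to compute $\mathrm{H}_1(\Gamma,V_{k,k})$.

Both of our arguments have antecedents. That invariance and finite generation imply boundedness is a familiar step in $p$-adic integration; see \cite{Tei90} or \cite[Prop.~3.4]{Has25}. Here we turn it into a vanishing theorem. The idea for $k=0$ is that a cohomology class fixed by a dense commensurating group has a canonical representative, which is then fixed by the whole Lie group. It appears in work of Agol \cite{Ago06} and Venkataramana \cite{Ven06} on compact quotients, and was used for non-uniform lattices, via $L^2$ Hodge theory, by Koberda and Mj \cite{KM19}; see also Shalom \cite{Sha00}. We give a direct variational version, in which the modular symbol itself supplies a function of finite energy.

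\section{Preliminaries on arithmetic subgroups}

\subsection{Notation}
Let $\Gamma_0:=\Gamma\cap\SL_2(\cO_F)$, a subgroup of finite index in $\SL_2(\cO_F)$. For $\gamma\in\Gamma$, the group $\Gamma_0\cap\gamma^{-1}\Gamma_0\gamma$ contains every element of $\Gamma_0$ congruent to $1$ modulo a large enough power of $\pri$. It thus has finite index in $\Gamma_0$; that is, $\Gamma$ commensurates $\Gamma_0$.

Let $\cH_3=\CC\times\RR_{>0}$ be hyperbolic $3$-space, on which $\SL_2(\CC)$ acts by isometries and the discrete group $\Gamma_0$ acts properly. As usual, a point $w=(z,r)$ corresponds to the positive definite Hermitian form
\[
Q_w(a,c):=\frac{|a-cz|^2+|c|^2r^2}{r}
\]
of determinant $1$, and $Q_{gw}(gv)=Q_w(v)$ for $g\in\SL_2(\CC)$ and column vectors $v\in\CC^2$.

\subsection{Horoballs}
The following piece of classical reduction theory serves for all $k$. For $A>0$ and a cusp $x=a/c\in\PP^1(F)$, with $a,c\in\cO_F$ coprime, put
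\[
q_x(w):=Q_w(a,c),\qquad B_x:=\{w\in\cH_3: q_x(w)<A\}.
\]
These are well defined since units have absolute value $1$, and $q_{\gamma x}\circ\gamma=q_x$ for $\gamma\in\SL_2(\cO_F)$.

\begin{lemma}\label{lem:cover}
For $A$ large, the sets $B_x$ form a locally finite open cover of $\cH_3$, and there is a compact $C\subset\cH_3$ such that $B_x\cap B_y\subset\Gamma_0C$ whenever $x\neq y$. Moreover, $\Gamma_0\backslash\cH_3$ has finite volume.
\end{lemma}

\begin{proof}
The ellipsoid $\{Q_w<A\}\subset\CC^2$ has volume proportional to $A^2$ and independent of $w$. For $A$ large, Minkowski's theorem gives a non-zero vector of $\cO_F^2$ inside it, which we may take to be primitive. So the $B_x$ cover $\cH_3$. The ellipsoids stay bounded as $w$ ranges over a compact set, so the cover is locally finite.

The group $\SL_2(\cO_F)$ is transitive on cusps. We have $B_\infty=\{r>1/A\}$, while $B_y\subset\{r<A\}$ for $y\ne\infty$, because $q_y(z,r)\ge r$. Let $\Pi\subset\CC$ be a closed fundamental parallelogram for $\cO_F$. Then $\SL_2(\cO_F)$ moves any point of $\cH_3$ into $\Pi\times[1/A,\infty)$, which has finite volume, and any point of $B_x\cap B_y$ into $\Pi\times[1/A,A]$, which is compact. As $\Gamma_0$ has finite index in $\SL_2(\cO_F)$, the lemma follows.
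\end{proof}

We fix such $A$ and $C$ from now on.

\begin{corollary}\label{cor:fg}
The $\ZZ[\Gamma_0]$-module $\Delta_0$ is finitely generated.
\end{corollary}

\begin{proof}
As $\cH_3$ is connected, $\Delta_0$ is spanned by the divisors $x-y$ with $x\neq y$ and $B_x\cap B_y\neq\emptyset$. After translating by $\Gamma_0$, both $B_x$ and $B_y$ meet $C$, and this leaves finitely many pairs.
\end{proof}

\section{Modular symbols for $\Gamma$}

\subsection{The case $k>0$}\label{sec:positive}
We first note that $V_{k,k}^\vee$ is an irreducible representation of $\Gamma$. Indeed, $\Gamma$ contains $\smat1\xi01$ and $\smat10\xi1$ for $\xi\in\cM$. The pairs $(\sigma_1(\xi),\sigma_2(\xi))$ form the $\ZZ$-span of a basis of $L^2$, which is Zariski dense. A $\Gamma$-stable subspace is therefore stable under all elementary matrices in either factor of $\SL_2(L)\times\SL_2(L)$. It is then stable under this whole group, which acts irreducibly.

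\begin{proposition}\label{prop:positive}
If $k>0$, then $(\Delta_0\otimes V_{k,k})_\Gamma=0$.
\end{proposition}

\begin{proof}
By duality, we must show that every $\Gamma$-equivariant homomorphism $m:\Delta_0\to V_{k,k}^\vee$ is zero. The group $\Gamma_0$ acts on $V_{k,k}^\vee$ by matrices with entries in $\cO_L$, so Corollary~\ref{cor:fg} shows that the set $m(\Delta_0)$ is $p$-adically bounded. This set is also $\Gamma$-stable. If $m\ne0$, it spans $V_{k,k}^\vee$ by irreducibility, and so every vector of $V_{k,k}^\vee$ has bounded $\Gamma$-orbit. This is impossible, since $\smat{\pi}00{\pi^{-1}}\in\Gamma$ has the eigenvalue
\[
\sigma_1(\pi)^{-k}\sigma_2(\pi)^{-k}=N(\pri)^{-k},
\]
whose $p$-adic absolute value exceeds $1$.
\end{proof}

\subsection{The case $k=0$}\label{sec:zero}
We work with real functions $u$ on $\cH_3$ such that $u$ and its weak differential $du$ are locally square-integrable, identifying functions that agree almost everywhere. If $du$ is invariant under a subgroup $\Lambda\subset\Gamma_0$ of finite index, the \emph{energy} of $u$ is the mean value
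\[
E(u):=\frac1{\mathrm{vol}(\Lambda\backslash\cH_3)}\int_{\Lambda\backslash\cH_3}|du|^2 .
\]
This does not depend on $\Lambda$. Since $\Gamma$ acts by isometries and commensurates $\Gamma_0$, it follows that
\begin{equation}\label{eq:energy}
E(u\circ\gamma)=E(u)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
We use the Poincar\'e inequality in the following form: for balls $U_0\subset U$ in $\cH_3$, there is a constant $\kappa$ such that $\|u\|_{L^2(U)}\le\kappa\|du\|_{L^2(U)}$ whenever $u$ has mean zero on $U_0$.

\begin{proposition}\label{prop:zero}
For all $\gamma\in\Gamma$ and $x\in\PP^1(F)$, the class of $\gamma x-x$ vanishes in $(\Delta_0\otimes\QQ)_\Gamma$, and hence in $(\Delta_0\otimes L)_\Gamma$.
\end{proposition}

\begin{proof}
Let $m:\Delta_0\to\QQ$ be a $\Gamma$-invariant homomorphism, and put $\phi(\gamma):=m(\gamma x-x)$. By invariance this is independent of $x$, and so $\phi:\Gamma\to\QQ$ is a homomorphism. We must show that $\phi=0$.

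It suffices to do so on $\Gamma_0$. Indeed, after scaling by a power of $\pi$, the first column of any $\gamma\in\Gamma$ becomes a coprime pair $(a,c)\in\cO_F\times\cM$. This is the first column of some $\gamma_0\in\Gamma_0$, so $\gamma\infty=\gamma_0\infty$ and $\phi(\gamma)=\phi(\gamma_0)$.

For $\Lambda\subset\Gamma_0$ of finite index, consider the convex set
\[
\cP(\Lambda):=\{u:\ u\circ\lambda=u+\phi(\lambda)\text{ for all }\lambda\in\Lambda,\text{ and }E(u)<\infty\}.
\]

\emph{Step 1: $\cP(\Gamma_0)$ contains a function $u$ of least energy.}
Let $\theta:\RR\to\RR$ be smooth, positive on $(-\infty,A)$ and zero elsewhere. By Lemma~\ref{lem:cover}, the weighted average
\[
u_0:=\frac{\sum_{y\in\PP^1(F)}m(y-\infty)\,\theta(q_y)}{\sum_{y\in\PP^1(F)}\theta(q_y)}
\]
is a smooth function on $\cH_3$. As $m(\gamma y-\infty)=m(y-\infty)+\phi(\gamma)$, we have $u_0\circ\gamma=u_0+\phi(\gamma)$ for $\gamma\in\Gamma_0$. Outside the closed set $\Gamma_0C$ only one cusp contributes at each point, so $u_0$ is locally constant there. Hence $E(u_0)<\infty$, and $\cP(\Gamma_0)$ is non-empty.

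The differentials of the elements of $\cP(\Gamma_0)$ form a closed subset of the Hilbert space of square-integrable $1$-forms on $\Gamma_0\backslash\cH_3$. To see this, suppose that $du_n\to\omega$, and normalise the $u_n$ to have mean zero on a fixed ball. By the Poincar\'e inequality they converge in $L^2_{\mathrm{loc}}$, and the limit lies in $\cP(\Gamma_0)$ and has differential $\omega$. A non-empty closed convex subset of a Hilbert space has an element of least norm, and this gives $u$.

\smallskip
\emph{Step 2: $u\circ\gamma-u$ is constant for every $\gamma\in\Gamma$.}
Let $\Lambda=\Gamma_0\cap\gamma^{-1}\Gamma_0\gamma$. For any $v\in\cP(\Lambda)$, the average
\[
\bar v:=\frac1{[\Gamma_0:\Lambda]}\sum_{\delta\in\Lambda\backslash\Gamma_0}\big(v\circ\delta-\phi(\delta)\big)
\]
lies in $\cP(\Gamma_0)$, and $E(\bar v)\le E(v)$ by \eqref{eq:energy} and convexity. So $u$ has least energy in $\cP(\Lambda)$ as well. Now $u\circ\gamma$ also lies in $\cP(\Lambda)$, because $\phi(\gamma\lambda\gamma^{-1})=\phi(\lambda)$ for $\lambda\in\Lambda$. The parallelogram law and \eqref{eq:energy} then give
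\[
E\Big(\frac{u\circ\gamma-u}2\Big)=E(u)-E\Big(\frac{u\circ\gamma+u}2\Big)\le0 ,
\]
so $d(u\circ\gamma-u)=0$.

\smallskip
\emph{Step 3: $\phi$ vanishes on $\Gamma_0$.}
The elements $g\in\SL_2(\CC)$ for which $u\circ g-u$ is constant form a subgroup, which is closed because $g\mapsto u\circ g$ is continuous into $L^2_{\mathrm{loc}}$. By Step~2, it contains $\smat1\xi01$ and $\smat10\xi1$ for all $\xi\in\bigcup_n\pi^{-n}\cM$. This union is dense in $\CC$, so the subgroup is all of $\SL_2(\CC)$. Thus $g\mapsto u\circ g-u$ is a homomorphism $\SL_2(\CC)\to\RR$ agreeing with $\phi$ on $\Gamma_0$. It is zero, as $\SL_2(\CC)$ is perfect.
\end{proof}

\section{Abel--Jacobi images of Stark--Heegner cycles}

\subsection{Independence of the Abel--Jacobi map}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Tensor products and coinvariants are right exact, so the degree map $\Div(\uhp)\to\ZZ$ gives an exact sequence
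\begin{equation}\label{eq:exact}
\cZ^0\xrightarrow{\ \iota\ }\cZ\xrightarrow{\ \deg\ }(\Delta_0\otimes V_{k,k})_\Gamma\longrightarrow0.
\end{equation}
By definition, $\Phi_1^{\AJ}$ and $\Phi_2^{\AJ}$ agree on the image of $\iota$. If $k>0$, this image is all of $\cZ$ by Proposition~\ref{prop:positive}. If $k=0$, then \eqref{eq:cycle} gives $\deg(\mathrm{D}_{[\Psi]})=[(\gamma_\Psi x-x)\otimes1]$, which is zero by Proposition~\ref{prop:zero}. So in both cases $\mathrm{D}_{[\Psi]}$ lies in the image of $\iota$.
\end{proof}

\subsection{Concluding remarks}
\begin{itemize}
\item[(1)] The non-uniqueness of $\Phi^{\AJ}$ allowed for in \cite[\S5]{VW} can occur only when $k=0$, and in that case we can describe it completely. The divisors $\gamma x-x$ span the kernel of the surjection $\Delta_0\to\Div^0(\Gamma\backslash\PP^1(F))$, so Proposition~\ref{prop:zero} gives
\[
(\Delta_0\otimes L)_\Gamma\cong\Div^0(\Gamma\backslash\PP^1(F))\otimes L.
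\]
By \eqref{eq:exact}, the $L$-linear Abel--Jacobi maps form a torsor under $\Hom(\Div^0(\Gamma\backslash\PP^1(F)),T_f)$.
\item[(2)] Propositions~\ref{prop:positive} and~\ref{prop:zero} involve neither $f$ nor $K$. Their proofs apply to any prime $\pri$, ramified or not, to any non-zero ideal $\cM$ prime to $\pri$, and to odd as well as even $k$.
\end{itemize}

\begin{thebibliography}{Mar91}

\bibitem[Ago06]{Ago06}
I.~Agol, \emph{Virtual Betti numbers of symmetric spaces}, arXiv:math/0611828.

\bibitem[Dar01]{Dar01}
H.~Darmon, \emph{Integration on $\mathcal{H}_p\times\mathcal{H}$ and arithmetic applications}, Ann. of Math. (2) \textbf{154} (2001), 589--639.

\bibitem[Gre09]{Gre09}
M.~Greenberg, \emph{Stark--Heegner points and the cohomology of quaternionic Shimura varieties}, Duke Math. J. \textbf{147} (2009), 541--575.

\bibitem[Has25]{Has25}
H.~Hassan, \emph{$p$-adic higher Green's functions for Stark--Heegner cycles}, arXiv:2509.09446.

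\bibitem[KM19]{KM19}
T.~Koberda and M.~Mj, \emph{Commensurators of thin normal subgroups and abelian quotients}, arXiv:1907.04129.

\bibitem[Mar91]{Mar91}
G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[RS12]{RS12}
V.~Rotger and M.~A.~Seveso, \emph{$\mathcal{L}$-invariants and Darmon cycles attached to modular forms}, J. Eur. Math. Soc. \textbf{14} (2012), 1955--1999.

\bibitem[Ser70]{Ser70}
J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. (2) \textbf{92} (1970), 489--527.

\bibitem[Sha00]{Sha00}
Y.~Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\bibitem[Tei90]{Tei90}
J.~Teitelbaum, \emph{Values of $p$-adic $L$-functions and a $p$-adic Poisson kernel}, Invent. Math. \textbf{101} (1990), 395--410.

\bibitem[Tri06]{Tri06}
M.~Trifkovi\'c, \emph{Stark--Heegner points on elliptic curves defined over imaginary quadratic fields}, Duke Math. J. \textbf{135} (2006), 415--453.

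\bibitem[Ven06]{Ven06}
T.~N.~Venkataramana, \emph{Virtual Betti numbers of compact locally symmetric spaces}, arXiv:math/0611733.

\bibitem[VW19]{VW}
G.~Venkat and C.~Williams, \emph{Stark--Heegner cycles attached to Bianchi modular forms}, arXiv:1910.14581.

\end{thebibliography}

\end{document}
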